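\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sb}{\overline S}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Balanced Words and the Phase Diagram\\ of the Falicov--Kimball Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place a weight $U$ on a prescribed fraction of the vertices of a long cycle, so as to maximize the sum of a prescribed fraction of the largest eigenvalues. This is the ground-state problem for the one-dimensional Falicov--Kimball model. We solve it for every $U\ge20$ and all values of the two densities. The ground state is unique. When the densities differ, it is a mixture of a balanced word and a constant word, in proportions given by a one-variable variational formula. We also obtain the exact equation of the boundary of the segregated phase. At weak coupling, we prove that the Peierls crystals predicted by perturbation theory are exact ground states at every rational electron density. The strong-coupling proof combines a balancing switch, integrated along a level curve of a transfer-matrix trace, with a boundary estimate for runs of unweighted vertices. The switch works for all $U\ge4$.
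\end{abstract}

\section{Introduction}

A cyclic binary word is \emph{balanced} if the numbers of $1$'s in any two cyclic factors of equal length differ by at most one. Up to rotation, there is exactly one balanced word with a given length and a given number of $1$'s. Such words solve several extremal problems. De Luca and Zamboni \cite{DZ} related them to extremal cyclic continuants. Wang \cite{Wang} proved that, for large order, a ring of cliques whose sizes follow a balanced word maximizes every coefficient of the independence polynomial among $2$-connected graphs with given order and independence number at least three.

Wang's comparison of cyclic orders has a spectral form. Let $w$ be a cyclic binary word of length $L\ge3$, and let $U>0$. Let $A_\theta$ be the Hermitian adjacency matrix of the cycle $C_L$ in which one edge has weight $e^{\pm i\theta}$. Put
\[
 M(w)=A_\theta+U\diag(w),\qquad S_m(w)=\lambda_1+\dots+\lambda_m,
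\]
where $\lambda_1\ge\dots\ge\lambda_L$ are the eigenvalues of $M(w)$. For $U=1$ and $\theta=\pi/2$, the matching formula in \cite[Proposition~3.3]{Wang} says that the ring of cliques of orders $q+w_i$ has independence polynomial $\prod_i(1+(q+\lambda_i)x)$. Thus the balanced word maximizes all elementary symmetric functions of the numbers $q+\lambda_i$. Wang suggested that this phenomenon could be useful for related extremal problems.

We consider the problem of maximizing the partial sums $S_m(w)$. It is the ground-state problem for the Falicov--Kimball chain \cite{FK,KL}, a basic model of crystallization. The $1$'s are ions, and $-S_m(w)$ is the least energy of $m$ electrons attracted to them with strength $U$. For $0<n,\rho<1$, let $s(n,\rho)$ be the largest possible limit of $S_m(w)/L$ as $L\to\infty$, $m/L\to n$, and the density of $1$'s tends to $\rho$. A sequence of words attaining this limit is \emph{optimal}. Words \emph{converge locally} to a shift-invariant probability measure on $\{0,1\}^{\mathbb Z}$ if the frequency of each finite factor tends to its probability. A \emph{ground state} is a local limit of an optimal sequence. These notions do not depend on $\theta$.

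For $0\le\sigma\le1$, let $\nu_\sigma$ be the law of the balanced sequence
\[
 \lfloor(i+1)\sigma+\omega\rfloor-\lfloor i\sigma+\omega\rfloor,\qquad i\in\mathbb Z,
\]
with $\omega$ uniform in $[0,1)$. A mixture of the constant sequences $\nu_0$ and $\nu_1$ is called \emph{segregated}. For $n=p/q$ in lowest terms and $\rho=r/q$, define the periodic word $b$ by
\begin{equation}\label{eq:peierls}
 b_i=1\quad\Longleftrightarrow\quad pi\bmod q\in\{0,\dots,r-1\}.
\end{equation}
It is balanced when $r=p$.

Kennedy and Lieb \cite{KL} proved that $b$ is optimal for $n=\rho=1/2$ and every $U$. Following conjectures of Freericks and Falicov \cite{FF}, Lemberger \cite{Lem} proved that it is optimal for $n=\rho=p/q$ and $U>c\,4^q$; see \cite[Section~4]{GU}. Lemberger also proved segregation for $n\ne\rho$ when $U$ exceeds a threshold depending on the densities. Freericks, Lieb and Ueltschi \cite{FLU} obtained segregation in every dimension. These thresholds are unbounded, so they do not give the phase diagram at any fixed $U$. That diagram has been explored numerically \cite{GUJ,GJL} and by perturbation theory \cite{FGM,MHY}. The resulting conjecture \cite[Section~2]{Gru} is that every ground state is a word \eqref{eq:peierls}, a mixture of two such words, a mixture of one with a constant word, or the segregated state. The first two open problems in \cite[Section~5]{Gru} ask for a proof of this conjecture and for the exact equation of the segregated domain.

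Our main result determines the whole diagram for each fixed $U\ge20$. Write $s(\sigma)=s(\sigma,\sigma)$, with $s(0)=0$ and $s(1)=U$.

\begin{theorem}\label{thm:main}
Let $U\ge20$ and $0<\rho<n<1$. Then
\begin{equation}\label{eq:main}
 s(n,\rho)=\max_{n-\rho\le v\le1-\rho}
 \left\{(1-v)\,s\Bigl(\frac{\rho}{1-v}\Bigr)+\frac{2v}{\pi}\sin\frac{\pi(n-\rho)}{v}\right\}.
\end{equation}
The maximum is attained at a unique $v$, and the unique ground state is
\[
 v\,\nu_0+(1-v)\,\nu_{\rho/(1-v)}.
\]
This state is segregated if and only if
\begin{equation}\label{eq:boundary}
 \sin k-k\cos k\ge\frac\pi2\bigl(\sqrt{U^2+4}-U\bigr),
 \qquad\text{where }k=\frac{\pi(n-\rho)}{1-\rho}.
\end{equation}
For $n<\rho$, the ground state is obtained from the one for $(1-n,1-\rho)$ by exchanging the letters $0$ and $1$.
\end{theorem}

The function $s(\sigma)$ in \eqref{eq:main} is the value of the balanced word of density $\sigma$. This is a consequence of the next statement, which covers the remaining line $n=\rho$ and is an ingredient of the proof. It holds for all $U\ge4$, the range in which the two bands of $M(w)$ are separated for every $w$.

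\begin{theorem}\label{thm:neutral}
Let $U\ge4$. For every $L\ge3$, $N$ and $\theta$, the balanced word is, up to rotation, the unique maximizer of $S_N(w)$ among words of length $L$ with $N$ ones. For every $\rho$, the unique ground state for $(\rho,\rho)$ is $\nu_\rho$.
\end{theorem}

At weak coupling, unbalanced words appear. Call $r\in\{1,\dots,q-1\}$ \emph{stable} if some line through $(r,\sin^2(\pi r/q))$ lies strictly above all the other points $(j,\sin^2(\pi j/q))$, $0\le j\le q$. Taking the tangent line shows that $r$ is stable whenever $0.372\le r/q\le0.628$.

\begin{theorem}\label{thm:weak}
For every $q\ge2$, there exists $U_q>0$ with the following property. If $0<U<U_q$, $n=p/q\in(0,1)$ is in lowest terms, and $\rho=r/q$ with $r$ stable, then the unique ground state is the uniform measure on the translates of the word \eqref{eq:peierls}.
\end{theorem}

Freericks, Gruber and Macris \cite{FGM} derived this conclusion, and the stability criterion, from degenerate perturbation theory for periodic words with $U$ small in terms of the period. That derivation is not rigorous; see \cite[Section~4]{GU}. Theorem~\ref{thm:weak} allows arbitrary competitors.

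\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:neutral} give the conjectured structure for $U\ge20$, provided that balanced sequences of irrational density are admitted along with periodic ones. The constant $20$ is not optimized. Coefficientwise domination does not by itself imply Theorem~\ref{thm:neutral}: for $U<2/\sqrt3$, ions at low density prefer to form pairs \cite[Section~4]{GU}.
\end{remark}

\paragraph{Our approach.}
An unbalanced word admits a block reversal of the kind used in \cite{DZ,Wang}. We express its effect on $S_N$ as an integral of Coulson's type \cite{Cou}, along a curve on which the trace of a Christoffel word is real. On this curve, the integrand is nearly positive, with an error that does not grow with the length of the word. The curves are analogues of the pleating rays of Keen and Series \cite{KS}, and the propagation of estimates down the Farey tree is modeled on Bowditch \cite{Bow}. When $n>\rho$, a run of $0$'s holding an extra electron pays a boundary energy, as in \cite{Lem,FLU}. We show that this energy exceeds the cost of shortening the run to a length chosen according to the Fermi level. This comparison is uniform as $n-\rho\to0$. At weak coupling, every defect loses energy on each of about $\log(1/U)$ length scales.

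\section{Preliminary}

In Sections~2--5 we assume $U\ge4$. We write $|u|$ for the length of a word, $|u|_1$ for its number of $1$'s, and $\rho_u=|u|_1/|u|$. For the cyclic word $w$, put $L=|w|$, $N=|w|_1$ and $S(w)=S_N(w)$. For a Hermitian matrix $H$, the sum of its positive eigenvalues is $\tr H_+$.

\subsection{Eigenvalue sums}

If $w$ is not constant, its $0$'s and its $1$'s induce unions of paths. Cauchy interlacing gives
\begin{equation}\label{eq:gap}
 \lambda_N>U-2\ge2>\lambda_{N+1}.
\end{equation}
It also shows that $\lambda_N\ge U$ if no two $1$'s are adjacent, and that $\lambda_{N+i}$ is at most the $i$th largest eigenvalue of the graph induced by the $0$'s. If $\bar w$ is the complementary word, then
\begin{equation}\label{eq:symmetry}
 S_m(\bar w)=S_{L-m}(w)+U(m-N),
\end{equation}
where the right side is taken at $\theta+L\pi$. Reversing $w$ preserves the spectrum.

By \eqref{eq:gap}, $S(w)=\tr(M(w)-U/2)_++NU/2$. A perturbation changes $\tr H_+$, and every sum of largest eigenvalues, by at most its trace norm. Hence $S(uu')=S(u)+S(u')+O(1)$, and changing one letter changes $S$ by $O(U)$. In particular,
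\[
 \Sb(u):=\lim_{j\to\infty}S(u^j)/j
\]
exists, does not depend on $\theta$, and equals $S(u)+O(1)$.

\subsection{Christoffel pairs and switches}

The \emph{Christoffel pairs} form a binary tree with root $(0,1)$, in which $(X,Y)$ has children $(X,XY)$ and $(XY,Y)$. The words occurring in them are \emph{Christoffel words}. We use the following standard facts \cite{BLRS}. Each pair satisfies $\rho_Y-\rho_X=1/(|X||Y|)$. Every rational number in $[0,1]$ is the density of exactly one Christoffel word, and all powers of that word are balanced as cyclic words.

Let $(X,Y)$ be a Christoffel pair, let $j\ge1$, and let $B$ be a possibly empty word in the blocks $X,Y$. An \emph{$(X,Y)$-switch} is the replacement
\begin{equation}\label{eq:switch}
 w=(XY)^j\,YBX\quad\longmapsto\quad w^*=(YX)^j\,YBX.
\end{equation}

\begin{lemma}\label{lem:switch}
A cyclic word in the blocks $X,Y$ that contains both $XX$ and $YY$ admits an $(X,Y)$-switch, which removes one occurrence of each. Every cyclic binary word is a power of a Christoffel word or admits a switch.
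\end{lemma}

\begin{proof}
Choose an occurrence of $XX$ for which the next repeated block is $YY$. The blocks between them alternate, giving \eqref{eq:switch}. For the second assertion, start from the root. Suppose that $w$ is a word in $X,Y$ using both blocks. If $YY$ does not occur, then $w$ is a word in $X,XY$. If $XX$ does not occur, it is a word in $XY,Y$. The number of blocks decreases, so this process ends with a single type of block or with both repetitions present.
\end{proof}

\subsection{Transfer matrices and contours}

For a complex number $x=\xi+i\eta$, put
\[
 T_0=\mat{x}{-1}{1}{0},\qquad T_1=\mat{U-x}{1}{-1}{0},\qquad
 t_u(x)=\tr(T_{u_1}\cdots T_{u_{|u|}}).
\]
The usual determinant formula for periodic Jacobi matrices is
\begin{equation}\label{eq:det}
 \varphi_w(x):=(-1)^N\det(x-M(w))=t_w(x)-c_\theta,\qquad c_\theta=2(-1)^N\cos\theta.
\end{equation}
For a Christoffel pair, write $a=t_X$, $b=t_Y$, $t=t_{XY}$ and $t'=ab-t$. By Cayley--Hamilton, the child $(X,XY)$ has $t'$-value $b$, and the child $(XY,Y)$ has $t'$-value $a$. Fricke's identity
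\begin{equation}\label{eq:fricke}
 a^2+b^2+t^2-abt=a^2+b^2+t'^2-abt'=U^2+4
\end{equation}
holds at the root and passes to both children.

Let $W$ be a Christoffel word with $|W|\ge2$. By \eqref{eq:det}, or directly if $W=01$, the polynomial $t_W$ takes values in $[-2,2]$ only at real points. Its zeros $z_i$ are therefore real and simple. Exactly $|W|_1$ of them exceed $U/2$. On the interval between the two zeros adjacent to $U/2$, the polynomial is positive; let $x_W$ be its maximum point there. For $\eta>0$, the function
\[
 h_W(x)=\sum_i\arg(x-z_i)-\pi|W|_1
\]
is a branch of $\arg t_W$ and is strictly decreasing in $\xi$. Its zero set $\Gamma_W$ is thus a graph over $\eta>0$. It starts at $x_W$ and goes to infinity with $\arg x\to\pi\rho_W$. Along it, $t_W$ is real and increasing. For example, $\Gamma_{01}$ is the line $\xi=U/2$.

\begin{lemma}\label{lem:coulson}
Let $w,w^*$ have the same $L$ and $N$, and suppose that $\lambda_{N+1}<x_W<\lambda_N$ for both. Put $F=\varphi_{w^*}/\varphi_w$. Then, with the branch of the logarithm vanishing at infinity,
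\[
 S(w^*)-S(w)=\frac1\pi\Im\int_{\Gamma_W}\log F\,dx.
\]
\end{lemma}

\begin{proof}
The function $F$ has equally many zeros and poles on each side of $x_W$. Hence $\log F$ is holomorphic off two real intervals, one on each side. Its counterclockwise integral around the right interval is $2\pi i\,(S(w)-S(w^*))$. The two matrices have equal traces, so $\log F=O(|x|^{-2})$. We may therefore deform the contour to the union of $\Gamma_W$ and its complex conjugate.
\end{proof}

\begin{lemma}\label{lem:order}
If $(X,Y)$ is a Christoffel pair with $|X|,|Y|\ge2$, then $\Gamma_X$ lies strictly to the right of $\Gamma_Y$.
\end{lemma}

\begin{proof}
This holds for large $\eta$, since $\rho_X<\rho_Y$. At a common point, $a$ and $b$ would be real and greater than $2$. As a quadratic equation for $t$, \eqref{eq:fricke} has discriminant $(a^2-4)(b^2-4)+4U^2>0$, so $t$ would be real. The three traces of the parent pair would then be real as well. Continuing to the root shows that $x=t_0$ is real, a contradiction.
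\end{proof}

The next estimate says that, on average, $\Gamma_W$ is not far from vertical.

\begin{lemma}\label{lem:length}
One has $\displaystyle\int_{\Gamma_W}\frac{|dx|}{t_W^2}\le\frac32\int_{\Gamma_W}\frac{d\eta}{t_W^2}$.
\end{lemma}

\begin{proof}
Put $t_*=t_W(x_W)$. By the Schwarz--Christoffel formula, $\log|t_W|+ih_W$ maps the upper half-plane conformally onto a horizontal strip with leftward slits at heights in $\pi\mathbb Z$. The slit at height $0$ ends at $\log t_*$. Restricting the inverse to heights in $(-\pi,\pi)$ expresses $x$ as a holomorphic function of $t_W\in\mathbb C\setminus(-\infty,t_*]$. Write $t_W=t_*(1-y^2)$ with $\Im y>0$. The map $y\mapsto x-x_W$ sends the upper half-plane into itself, has real boundary values on $(-1,1)$, and vanishes at $0$. Nevanlinna's representation \cite{Don} gives a finite positive measure $\omega$ on $[-1,1]$ such that
\[
 x-x_W=\int\frac{y}{1-\tau y}\,d\omega(\tau).
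\]
On $\Gamma_W$ we have $y=iz$ with $z>0$, and $dx=i\int(1-i\tau z)^{-2}d\omega(\tau)\,dz$. For $0\le\tau\le1$,
\begin{align*}
 \int_0^\infty\frac{|1-i\tau z|^{-2}}{(1+z^2)^2}\,dz&=\frac{\pi(1+2\tau)}{4(1+\tau)^2},\\
 \int_0^\infty\frac{\Re\,(1-i\tau z)^{-2}}{(1+z^2)^2}\,dz&=\frac{\pi(1+3\tau)}{4(1+\tau)^3}.
\end{align*}
Both integrals are even in $\tau$. Their ratio is $1+2\tau^2/(1+3\tau)\le3/2$, and integration against $\omega$ completes the proof.
\end{proof}

\section{Trace identities and dominant pairs}

\subsection{An exact formula for the switch}

Fix $x$ and a Christoffel pair. The trace of any word in two matrices of determinant one depends only on their traces and the trace of their product. Choose $\kappa$ with $\kappa+1/\kappa=t'$ and $|\kappa|\ge1$. To compute traces, we may identify the blocks with
\[
 X=\mat{a}{-1}{1}{0},\qquad Y=\mat{b}{-1/\kappa}{\kappa}{0}.
\]
Put $J=XY-YX$. By \eqref{eq:fricke}, $J^2=U^2I$. Define three linear functionals on $2\times2$ matrices by
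\[
 P(B)=B_{11},\qquad d(B)=\tr(JB)/U^2,\qquad f(B)=-d(YBX).
\]
Let $\chi_0=0$, $\chi_1=1$ and $\chi_{j+1}=t\chi_j-\chi_{j-1}$.

\begin{lemma}\label{lem:identities}
For every $B$, one has $d(XBX)=d(YBY)=d(B)$ and
\begin{gather}
 d(XBY)=P(B)+\kappa\,d(B),\qquad f(B)=P(B)-d(B)/\kappa,\label{eq:d}\\
 \tr(XYB)=t\,f(B)+b\,d(YB)+a\,d(BX)-2d(B).\label{eq:trXYB}
\end{gather}
For the switch \eqref{eq:switch},
\begin{equation}\label{eq:exact}
 \varphi_{w^*}-\varphi_w=U^2\chi_jf(B),\qquad
 \varphi_{w^*}=\chi_{j+1}\tr(XYB)-\chi_j\tr B-c_\theta.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $J,JX,JY$ are traceless. Comparing each with its adjugate gives $XJX=YJY=J$, and hence the first assertion. Also $d$ vanishes at $I,X,Y$, while $d(XY)=1$ and $d(YX)=-1$. Thus $I,X,Y,XY$ is a basis. On this basis, Cayley--Hamilton gives the following values:
\[
\begin{array}{c|cccccc}
 B&P(B)&d(XBY)&f(B)&d(YB)&d(BX)&\tr(XYB)\\\hline
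 I&1&1&1&0&0&t\\
 X&a&a&a&-1&0&at-b\\
 Y&b&b&b&0&-1&bt-a\\
 XY&ab-\kappa&ab&t&0&0&t^2-2
\end{array}
\]
Linearity proves \eqref{eq:d} and \eqref{eq:trXYB}. Finally, $Z^j=\chi_jZ-\chi_{j-1}I$ for $Z\in\{XY,YX\}$, and $w^*$ is a rotation of $(XY)^{j+1}B$. This gives \eqref{eq:exact}.
\end{proof}

\subsection{Estimates for dominant pairs}

Call $(X,Y)$ \emph{dominant at $x$} if
\begin{equation}\label{eq:dominant}
 |a|,|b|\ge3,\qquad|ab|\ge15,\qquad|t'|\le0.13\,|ab|.
\end{equation}
In this case $|t|\ge0.87|ab|$. Since $|b|/|at|\le1/(0.87\cdot9)<0.13$, and symmetrically, both children are dominant at $x$. So are all descendants.

\begin{lemma}\label{lem:estimate}
Suppose that $(X,Y)$ is dominant at $x$. Then $|t_u(x)|>2$ for every nonempty word $u$ in $X,Y$. If also $t$ is real and $t\ge3U$, then for every $(X,Y)$-switch the ratio $F=\varphi_{w^*}/\varphi_w$ satisfies $|F-1|\le1/4$ and, with the principal logarithm,
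\begin{equation}\label{eq:disc}
 \left|\frac{t^2}{U^2}\log F-\frac43\right|\le\frac23.
\end{equation}
\end{lemma}

\begin{proof}
From $|\kappa|-1/|\kappa|\le0.13|ab|$ and $|ab|\ge15$ we get $|\kappa|\le\frac4{25}|ab|$. Put $\kappa_X=1$ and $\kappa_Y=\kappa$. For blocks $Z,Z'$, matrix multiplication gives
\[
 P(BZ'Z)=t_ZP(BZ')-(\kappa_Z/\kappa_{Z'})P(B),
\]
and there is a similar recurrence on the left. In every case $|\kappa_Z/\kappa_{Z'}|\le\frac4{25}|t_Zt_{Z'}|$. Induction on the length of the word $B$ therefore yields
\begin{equation}\label{eq:ratio}
 \left|\frac{P(BZ)}{t_ZP(B)}-1\right|\le\frac15,\qquad
 \left|\frac{P(ZB)}{t_ZP(B)}-1\right|\le\frac15.
\end{equation}
In particular, $|P(B)|\ge1$. The second diagonal entry of $ZBZ'$ is $-(\kappa_Z/\kappa_{Z'})P(B)$, which has modulus at most $|P(ZBZ')|/4$. This proves $|t_u|>2$. It also gives $|\tr B|\le2|P(B)|$ for every word $B$, including the empty one.

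We next claim that
\begin{equation}\label{eq:dbound}
 |d(B)|\le\frac{25}{12}\,\frac{|P(B)|}{|ab|}.
\end{equation}
For words with at most one block, $d(B)=0$. Removing two equal end blocks preserves $d$ and decreases $|P|$. If the end blocks differ and $B'$ is the interior, then \eqref{eq:d} and induction give $|d(B)|\le\frac43|P(B')|$. By \eqref{eq:ratio}, this is at most $\frac43\cdot\frac{25}{16}|P(B)|/|ab|$, proving the claim.

It follows that $|f(B)/P(B)-1|\le5/36$. Now $d(YB'X)=-f(B')$ and $d(YB'Y)=d(B')$. Considering the last block of $B$, and then symmetrically its first block, we obtain
\[
 |d(YB)|\le\frac{3|P(B)|}{2|a|},\qquad|d(BX)|\le\frac{3|P(B)|}{2|b|}.
\]
By \eqref{eq:dominant}, $|a|^{-2}+|b|^{-2}\le34/225$. Thus \eqref{eq:trXYB} gives
\[
 |\tr(XYB)-tf(B)|\le\Bigl(\frac32\cdot\frac{34}{225}+\frac{25}{6\cdot225}\Bigr)|ab\,P(B)|
 \le\frac13|tf(B)|,
\]
where we used $|tf(B)|\ge0.87\cdot\frac{31}{36}|ab\,P(B)|$.

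Suppose that $t\ge3U\ge12$. Then $\chi_j\ge1$ and $t-1/(t-1)\le\chi_{j+1}/\chi_j\le t$. Put $z=\varphi_{w^*}/(\varphi_{w^*}-\varphi_w)$. By \eqref{eq:exact},
\[
 |U^2z-t^2|\le\frac{t^2}3+\frac{4t}{3(t-1)}+4\cdot\frac{36}{31}\le\frac{t^2}3+7.
\]
Hence $|z|\ge5$, and $F=z/(z-1)$ satisfies $|F-1|\le1/4$. The logarithmic series gives $|1/\log F-z|\le|z|/(2|z|-3)\le1$. Consequently
\[
 |U^2/\log F-t^2|\le t^2/3+7+U^2\le t^2/2.
\]
Taking reciprocals proves \eqref{eq:disc}.
\end{proof}

\subsection{Dominance along the contours}

\begin{lemma}\label{lem:contour}
Let $(X,Y)$ be $(0,01)$ or one of its descendants, and put $W=XY$. At every point of $\Gamma_W$, the pair is dominant and $t\ge3U$. Moreover, $\lambda_{N+1}<x_W<\lambda_N$ for every cyclic word in $X,Y$ that uses both blocks.
\end{lemma}

\begin{proof}
At $x=U-1$, the pair $(0,01)$ has $(a,b,t')=(U-1,U+1,1)$. It is dominant, with $t=U^2-2$, and passing to a child increases $|t|$. Since $W$ has no adjacent $1$'s, $t_W$ has no zero in $[2,U)$. Hence $t\ge t_W(x_W)\ge t_W(U-1)\ge U^2-2\ge3U$ on $\Gamma_W$.

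Put $y_m=t_{0^m1}$ and $r_m=y_{m+1}/y_m$. Then
\[
 y_0=U-x,\qquad y_1=x(U-x)+2,\qquad y_{m+1}=xy_m-y_{m-1}.
\]
The pair $(0,0^m1)$ has $(a,b,t')=(x,y_m,y_{m-1})$. Let $m\ge1$ be maximal such that $(X,Y)$ equals this pair or descends from it. By Lemma~\ref{lem:order} and induction, $\Gamma_W$ lies in the closed region between $\Gamma_{0^m1}$ and $\Gamma_{0^{m+1}1}$. The equation $\Im y_2=0$ shows that $\Gamma_{001}$ is the right branch of $\eta^2=3\xi^2-2U\xi-3$. On it, $\xi\ge x_{001}=(U+\sqrt{U^2+9})/3$, and $3\le x_{001}\le U-1$.

\emph{The case $m=1$.} In the region in question, $\xi\ge U/2$ and $\eta^2\ge3\xi^2-2U\xi-3$. We have
\[
 \Re\bigl(x(U-x)\bigr)=\xi(U-\xi)+\eta^2\ge3.
\]
This is clear for $\xi\le U-1$; otherwise the left side is at least $\xi(2\xi-U)-3\ge3$. Thus $|y_1|\ge5$ and $|y_1|\ge|xy_0|$. On $\Gamma_{001}$, where $|x|\ge3$, the pair $(0,01)$ is therefore dominant. Throughout the region, $|x|\ge2$ and $|y_2|\ge\frac34|xy_1|$. The pair $(001,01)$ has $(a,b,t')=(y_2,y_1,x)$ and $|x|\le\frac4{75}|y_1y_2|$, so it is dominant there. Its descendants are the remaining pairs with $m=1$. Finally, $2\le x_W\le U-1$, so $x_W$ separates the eigenvalues as required.

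\emph{The case $m\ge2$.} We show that $(0,0^m1)$ is dominant at every $x$ with $\xi\ge3$ lying on or to the left of $\Gamma_{0^{m+1}1}$.

First suppose that $\xi\le U$ or $|x-U|\ge1$. Then
\[
 \Re r_0=\xi+\frac{2(U-\xi)}{|U-x|^2}\ge3.
\]
Also $|y_1|\ge2$: if $\xi\le U$ then $\Re y_1\ge2$, and otherwise $|y_1|=|y_0r_0|\ge3$. The recurrence $r_j=x-1/r_{j-1}$ gives $|r_j|\ge2.6$ for all $j$. Hence $|y_m|\ge5.2$ and $|y_{m-1}|\le|xy_m|/7.8$, which proves dominance.

Now suppose that $\xi>U$ and $|x-U|<1$. Let $z_0$ be the largest zero of $y_{m+1}$, and let $z_1,\dots,z_{m+1}<2$ be the others. Since $h_{0^{m+1}1}(x)\ge0$,
\[
 \frac{\eta}{|x-z_0|}\le\pi-\arg(x-z_0)\le\sum_{i\ge1}\arg(x-z_i)\le\frac{(m+1)\eta}{U-2}.
\]
Let $p_j$ be the characteristic polynomial of the path on $j$ vertices. By interlacing, $\prod_{i\ge1}|x-z_i|\ge p_{m+1}(U)$. Since $p_{j+1}(U)\ge3p_j(U)$, we get
\begin{equation}\label{eq:large}
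 |y_{m+1}|\ge\frac{U-2}{m+1}\,p_{m+1}(U)\ge\frac23(U^3-2U)>9U.
\end{equation}
Put $r=r_{m-1}$. If $|r|<1/2$, the backward recurrence gives $|r_j|<1/2$ for all $j<m$. Then $|y_m|,|y_{m-1}|<1$, contradicting \eqref{eq:large}. If $1/2\le|r|\le2$, then \eqref{eq:fricke} gives
\[
 |y_my_{m-1}|=\frac{|U^2+4-x^2|}{|x-r-1/r|}\le\frac{2U+5}{U-5/2}<9.
\]
Both factors have modulus less than $4.3$, so $|y_{m+1}|<4.3(U+2)$, again a contradiction. Therefore $|r|>2$. It follows that $|y_{m-1}|\le|xy_m|/8$ and $|y_m|\ge9U/(U+3/2)>6$, proving dominance.

By continuity, dominance also holds on the real interval $[3,x_W]$. By Lemma~\ref{lem:estimate} and \eqref{eq:det}, this interval contains no eigenvalue of a word in $X,Y$. Since $\lambda_{N+1}<3<U\le\lambda_N$, the last assertion follows.
\end{proof}

\section{Optimal cyclic orders}

\subsection{The gain of a switch}

\begin{proposition}\label{prop:gain}
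For every Christoffel pair there is $c_{XY}>0$, depending only on the pair and on $U$, such that every $(X,Y)$-switch satisfies $S(w^*)-S(w)\ge c_{XY}$.
\end{proposition}

\begin{proof}
For the pairs in Lemma~\ref{lem:contour}, combine Lemmas~\ref{lem:coulson}, \ref{lem:estimate} and~\ref{lem:length} to get
\[
 S(w^*)-S(w)\ge\frac{U^2}\pi\int_{\Gamma_{XY}}\Bigl(\frac43\,\frac{d\eta}{t^2}-\frac23\,\frac{|dx|}{t^2}\Bigr)
 \ge\frac{U^2}{3\pi}\int_{\Gamma_{XY}}\frac{d\eta}{t^2}.
\]
Complementation followed by reversal exchanges the two halves of the tree and takes switches to switches. By \eqref{eq:symmetry}, it remains only to treat the root.

Here the gain is $\pi^{-1}\int_0^\infty\log|F(U/2+i\eta)|\,d\eta$. For $\eta\ge U$, the root has $(a,b,t')=(x,\bar x,-2)$, so Lemma~\ref{lem:estimate} applies. This part of the integral is bounded below by a positive constant. It suffices to show that $|F|\ge1$ on the whole line.

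Call a matrix \emph{accretive} if its Hermitian part is positive definite. For a linear word $u$, let $M_u$ be the matrix of the corresponding weighted path, and let $D=\diag(1-2u_i)$. The Hermitian part of $D(x-M_u)$ is $U/2$ minus a signed adjacency matrix of a union of paths. Thus $D(x-M_u)$ is accretive, and so are $(x-M_u)^{-1}D$ and $D(x-M_u)^{-1}$.

Write $w=ZV$, where $Z=(01)^j$ and $V=1B0$. Let $G_Z,G_V$ be the restrictions of their path resolvents to the two end vertices, listing the end labeled $0$ first. Put $\Sigma=\diag(1,-1)$. Taking a Schur complement gives
\[
 \det(x-M(w))=\det(x-M_Z)\det(x-M_V)\det(I-G_Z\Theta G_V\Theta^*),
\]
where $\Theta$ is a diagonal unitary matrix accounting for $\theta$. The reversal $Z^R$ equals the complement of $Z$. With $E=\diag((-1)^i)$, we therefore have $x-M_{Z^R}=-E(\bar x-M_Z)E$. As $|Z|$ is even, the switch replaces $G_Z$ by $-\Sigma G_Z^*\Sigma$. Hence
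\[
 |F|=\frac{|\det(I+Q^*R)|}{|\det(I-QR)|},\qquad Q=\Sigma G_Z,\quad R=\Theta G_V\Theta^*\Sigma,
\]
where $Q$ and $R$ are accretive. Write $Q^{-1}=H+iH'$, with $H,H'$ Hermitian and $H$ positive definite. Then $|F|=|\det(I+K)|/|\det(I-K)|$ for $K=H^{-1/2}(R-iH')H^{-1/2}$. The eigenvalues of $K$ have positive real part, so $|F|>1$.
\end{proof}

\subsection{Passing to infinite volume}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
The finite statement follows from Lemma~\ref{lem:switch} and Proposition~\ref{prop:gain}. Applied to powers of a word, it gives
\begin{equation}\label{eq:upper}
 \Sb(u)\le|u|\,s(\rho_u),
\end{equation}
with equality for Christoffel words. Changing letters shows that $s$ is Lipschitz, and concatenation shows that it is concave.

Consider an optimal sequence for $(\rho,\rho)$, so that $S(w)=Ls(\rho)+o(L)$. Fix integers $R$ and $K$. Apply switches with $|XY|\le K$ for as long as possible. By Proposition~\ref{prop:gain} and \eqref{eq:upper}, there are only $o(L)$ of them. Since $(XY)^j$ and $(YX)^j$ share the factor $(XY)^{j-1}$, each switch changes the number of occurrences of a length-$R$ factor by $O(R+K)$.

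By Lemma~\ref{lem:switch}, the final word is a power of a Christoffel word or a word in a pair $X,Y$ with $|XY|>K$. In the second case, the longer block occurs at most $2L/K$ times. Up to $O(R/K)$, the length-$R$ frequencies are then a convex combination of those of $\nu_{\rho_X}$ and $\nu_{\rho_Y}$. Both densities are within $1/K+o(1)$ of $\rho$. The map $\sigma\mapsto\nu_\sigma$ is weakly continuous. Letting $L\to\infty$ and then $K\to\infty$ proves local convergence to $\nu_\rho$.
\end{proof}

\begin{lemma}\label{lem:s}
The function $s$ is strictly concave, and $s(1)-s'(1-)=\sqrt{U^2+4}-U$.
\end{lemma}

\begin{proof}
A sequence of $j-1$ switches turns $X^jY^j$ into $(XY)^j$. Hence $\Sb(XY)\ge\Sb(X)+\Sb(Y)+c_{XY}$. Every open subinterval of $[0,1]$ contains the densities of some Christoffel pair, so $s$ is not affine on any interval.

By \eqref{eq:symmetry}, $s(\sigma)-U\sigma$ is symmetric about $1/2$. Thus $s(1)-s'(1-)=s'(0+)-U$, where $s'(0+)=\lim_m\Sb(0^m1)$. Each eigenvalue $x=2\cosh\psi$ contributing to $S((0^m1)^j)$ satisfies $x\ge U$ and $|y_m(x)|\le2$. The recurrence for $y_m$ gives
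\[
 y_m=\frac{U\sinh((m+1)\psi)}{\sinh\psi}-2\cosh((m+1)\psi).
\]
As $m\to\infty$, this forces $2\sinh\psi\to U$ uniformly. Therefore $s'(0+)=\sqrt{U^2+4}$.
\end{proof}

\section{Excluding long runs and identifying the ground states}

Throughout this section, $U\ge20$. A \emph{run} is a maximal block of consecutive $0$'s. For $0<k\le\pi$, put
\[
 \mu=2\cos k,\qquad \Pi(k)=\frac2\pi(\sin k-k\cos k)=\frac2\pi\int_0^k\tau\sin\tau\,d\tau.
\]
For a long path with adjacency matrix $A$, the quantity $\tr(A-\mu)_+$ is about $\Pi(k)$ per vertex.

\subsection{Comparing the two costs}

We first quantify the loss at the ends of a path. For $k\le\pi/2$ and real $\ell\ge1$, define
\begin{align*}
 D_k(\ell)&=\sum_{1\le j<k(\ell+1)/\pi}\Bigl(2\cos\frac{j\pi}{\ell+1}-2\cos k\Bigr),\\
 \delta(k)&=1-\cos k-\Pi(k)-0.09\,k\min\{1,3k/2\}.
\end{align*}
For integer $\ell$, the first expression is $\tr(A-\mu)_+$ for the path on $\ell$ vertices.

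\begin{lemma}\label{lem:run}
If $\ell+1>\pi/k$, then $D_k(\ell)\le\Pi(k)\ell-\delta(k)$. Moreover, $\delta(k)\ge0.191k^2$ on $(0,3/4]$, $\delta(k)>0.116$ on $[3/4,\pi/2]$, and $\delta(k)>\frac29\Pi(k)$ on $(0,\pi/2]$.
\end{lemma}

\begin{proof}
Put $h=\pi/(\ell+1)<k$. Let $m$ be the number of terms in the sum, and put $y=(m+\frac12)h<3k/2$. Summing the cosines gives
\[
 D_k(\ell)=\frac2h(\sin y-y\cos k)+\Bigl(\frac1{\sin(h/2)}-\frac2h\Bigr)\sin y-(1-\cos k).
\]
On $[0,\pi]$, the first term is maximized at $y=k$, where it equals $(\ell+1)\Pi(k)$. By convexity, $0\le1/\sin(h/2)-2/h\le0.09h$ for $h\le\pi/2$. This proves the first assertion.

Let $c(k)=1-\cos k-\Pi(k)=\int_0^k(1-2\tau/\pi)\sin\tau\,d\tau$. The ratio $c(k)/k^2$ decreases on $(0,\pi/2]$, and $c(3/4)=0.1837\ldots$. Hence $\delta(k)\ge(0.326-0.135)k^2$ for $k\le3/4$. On this range, $\Pi(k)\le0.213k^3$ gives the last assertion. On $[3/4,\pi/2]$, the function $c$ is concave and $\Pi$ is convex. It suffices to check the endpoints, where $(\delta,\Pi)$ equals $(0.1162\ldots,0.0845\ldots)$ and $(0.2220\ldots,0.6366\ldots)$.
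\end{proof}

We next bound the cost of shortening runs.

\begin{lemma}\label{lem:shorten}
Let $w$ contain a $1$, and obtain $w'$ by shortening $J$ runs to length $\ell_0$. Then
\[
 \Sb(w)-\Sb(w')\le
 \begin{cases}0.107\,J&\text{if }\ell_0=0,\\ 0.007\,J/\ell_0^2&\text{if }\ell_0\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
We use the standard closed-walk expansion \cite[Section~2.2]{GU}. Expand $\log\det(x-M)$ in powers of the adjacency matrix and integrate over $|x-U|=U/2$. This writes $\Sb(w)-UN$ as a sum over closed walks in the periodic extension of $w$, rooted in one period. A walk of length $2j$ that makes $g$ of its $2j$ visits at $1$'s contributes
\[
 \frac{(-1)^{g-1}}{2j}\binom{2j-2}{g-1}U^{1-2j}\qquad(0<g<2j),
\]
and contributes zero if $g\in\{0,2j\}$. The walks of length $2j$ through a given vertex have total absolute contribution at most
\[
 \beta_j=\binom{2j}{j}\binom{2j-2}{j-1}U^{1-2j}.
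\]
Here $\beta_2\le0.0015$ and $\beta_{j+1}\le\beta_j/25$.

Mark the at most $2J$ ones bordering the shortened runs. The contributing walks in $w$ and $w'$ correspond to each other, with the same letters, except for those that visit a marked vertex and have $j>\ell_0$. For $\ell_0\ge1$, the difference is thus at most
\[
 4J\sum_{j>\ell_0}\beta_j\le0.00625\cdot25^{1-\ell_0}J.
\]
For $\ell_0=0$, we evaluate the terms with $j=1$ exactly. They give $1/U$ for each edge joining different letters. The difference is at most $(2/U+0.00625)J$.
\end{proof}

Define $\Phi_k(w)=\tr(M(w)-\mu)_++\mu N$. For every $m$,
\begin{equation}\label{eq:dual}
 S_m(w)\le\mu(m-N)+\Phi_k(w).
\end{equation}

\begin{proposition}\label{prop:reduce}
For each $0<k<\pi$ there is $c>0$ with the following property. Every nonconstant $w$ can be changed into a word $w'$, by shortening or deleting some number $J$ of runs, so that
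\[
 \Phi_k(w)-\Pi(k)|w|\le\Sb(w')-\Pi(k)|w'|-cJ+O(1).
\]
\end{proposition}

\begin{proof}
Suppose first that $k\le\pi/2$. By interlacing,
\[
 \Phi_k(w)=S(w)+\sum_{i>N}(\lambda_i-\mu)_+\le S(w)+\sum_{\text{runs}}D_k(\ell),
\]
where $\ell$ is the length of the run. Only runs with $\ell+1>\pi/k$ contribute. Shorten all of them to length $\ell_0=\lfloor3/(4k)\rfloor$, which is less than $\ell$. By Lemma~\ref{lem:run}, it suffices to show that $\delta(k)-\Pi(k)\ell_0$ exceeds the cost per run in Lemma~\ref{lem:shorten}. For $k>3/4$, we have $\ell_0=0$ and $0.116>0.107$. For $k\le3/4$, put $u=k\ell_0\in(3/8,3/4]$. Then
\[
 \delta(k)-\Pi(k)\ell_0\ge\frac{u^2(0.191-0.213u)}{\ell_0^2}\ge\frac{0.015}{\ell_0^2},
\]
as required.

Now suppose that $k>\pi/2$, and put $k'=\pi-k$. We delete every run, so that $w'=1^N$. Apply $2|zz'|\le|z|^2/10+10|z'|^2$ to each edge joining a $0$ to a $1$, and $2|zz'|\le|z|^2+|z'|^2$ to each edge joining two $1$'s. Since $U\ge20$, the matrix $M(w)$ dominates a direct sum consisting of a zero matrix on the $1$'s and one path for each run. Each path carries the weight $-1/10$ at each end; the two weights add when $\ell=1$.

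The eigenvalues of such a path are $-2\cos\phi_j$, $1\le j\le\ell$, where
\[
 (\ell+1)\phi_j+2\arctan\frac{\sin\phi_j}{10-\cos\phi_j}=j\pi.
\]
Indeed, the eigenvectors are shifted sine functions, and the displayed equation is their boundary condition. The arctangent is at most $\phi_j/9$, so $\phi_j\ge j\pi/(\ell+1+2/9)$. As $\mu=-2\cos k'<0$, we obtain
\[
 \tr(\mu-M(w))_+\le\sum_{\text{runs}}D_{k'}(\ell+2/9)\le\Pi(k')(L-N)-cJ,
\]
where $c=\min\{\Pi(k'),\,\delta(k')-\frac29\Pi(k')\}>0$. Finally, $\Phi_k(w)=UN-\mu(L-N)+\tr(\mu-M(w))_+$ and $\Pi(k')-\mu=\Pi(k)$. Since $\Sb(1^N)=UN$, the result follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Concatenate a balanced word of length about $(1-v)L$, containing all the $1$'s, with a run of length about $vL$. Delete the two edges between them. Choose the $N$ largest eigenvalues of the first part and about $(n-\rho)L$ largest eigenvalues of the second. This shows that each value in braces in \eqref{eq:main} is a lower bound for $s(n,\rho)$. The first term in braces is concave in $v$. The second has derivative $\Pi(\pi(n-\rho)/v)$ and is strictly concave. Thus the maximizer is unique.

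For $0<k\le\pi$, let
\[
 g(k)=\max_{0<\sigma\le1}\frac{s(\sigma)-\Pi(k)}{\sigma}.
\]
By Lemma~\ref{lem:s}, the maximum is attained at a unique $\sigma(k)$, which is therefore continuous in $k$. All eigenvalues are at least $-2$, so $s(\sigma)\le U\sigma+2(1-\sigma)$. Since $\Pi(\pi)=2$, this gives $\sigma(\pi)=1$. By the intermediate value theorem, there is $k\in(0,\pi)$ with
\[
 \frac k\pi\Bigl(1-\frac\rho{\sigma(k)}\Bigr)=n-\rho.
\]
Fix this $k$, and put $\sigma=\sigma(k)$ and $v=1-\rho/\sigma$. Then $n-\rho<v\le1-\rho$.

For $w'$ as in Proposition~\ref{prop:reduce}, \eqref{eq:upper} gives $\Sb(w')-\Pi(k)|w'|\le g(k)N$. Combining this with \eqref{eq:dual}, we get
\[
 S_m(w)\le\mu(m-N)+\Pi(k)L+g(k)N-cJ+O(1).
\]
After division by $L$, the first three terms tend to
\[
 \frac{2kv}\pi\cos k+\Pi(k)+(1-v)\bigl(s(\sigma)-\Pi(k)\bigr)=(1-v)s(\sigma)+\frac{2v}\pi\sin k.
\]
This proves \eqref{eq:main} and identifies its maximizer.

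For an optimal sequence, all these inequalities are tight up to $o(L)$. Thus $J=o(L)$, $\rho_{w'}\to\sigma$, and $\Sb(w')/|w'|\to s(\sigma)$. By Theorem~\ref{thm:neutral}, $w'$ converges locally to $\nu_\sigma$. We recover $w$ by inserting $(v+o(1))L$ zeros at $o(L)$ places. Hence $w$ converges locally to $v\nu_0+(1-v)\nu_\sigma$.

This state is segregated exactly when $v=1-\rho$. By concavity, that happens exactly when the left derivative in \eqref{eq:main} at $1-\rho$ is nonnegative, or
\[
 \Pi\Bigl(\frac{\pi(n-\rho)}{1-\rho}\Bigr)\ge s(1)-s'(1-).
\]
Lemma~\ref{lem:s} turns this into \eqref{eq:boundary}. The case $n<\rho$ follows from \eqref{eq:symmetry}.
\end{proof}

\section{Optimal orders at weak coupling}

Fix $n=p/q$, $\rho=r/q$ and $b$ as in Theorem~\ref{thm:weak}. Put $k=\pi n$ and $\mu=2\cos k+U\rho$. In this section, $c$ and $C$ denote positive constants depending only on $q$. Let $w$ be a periodic word of density $\rho$ whose period $L$ is divisible by $q$. Write $V_i=w_i-\rho$, and let $\langle\cdot\rangle$ denote the average over $i\bmod L$.

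\subsection{Defects and correlations}

Call $i$ \emph{good}, with \emph{phase} $\tau\in\mathbb Z/q\mathbb Z$, if $w_{i+l}=b_{i+l+\tau}$ for $0\le l<q$. Let $\varepsilon$ be the density of positions that are not good. Let $e(j)$ be the density of those $i$ for which $i$ and $i+j$ are not both good with the same phase. If $i$ and $i+1$ are good, counting $1$'s gives $w_i=w_{i+q}$, so their phases agree. Thus $e$ is even, and
\begin{equation}\label{eq:e}
 \varepsilon\le e(j)\le(|j|+1)\varepsilon,\qquad e(j+j')\le e(j)+e(j').
\end{equation}
Among good positions, the residue $i+\tau$ is equidistributed up to an error $C\varepsilon$, since the densities of consecutive residues differ by at most $e(1)$. Outside a set of density $\sum_le(j_l)$, we have $w_{i+j_l}=b_{i+j_l+\tau}$ for all $l$. Therefore
\begin{equation}\label{eq:corr}
 \bigl|\langle V_{i+j_1}\cdots V_{i+j_m}\rangle_w-\langle V_{i+j_1}\cdots V_{i+j_m}\rangle_b\bigr|
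 \le C\sum_{l=1}^me(j_l).
\end{equation}

Put $z_i=q^{-1}\sum_{l=0}^{q-1}V_{i+l}e^{2ik(i+l)}$, where the first $i$ in the exponent is the imaginary unit. A sum of $j$ distinct $q$th roots of unity has modulus at most $\sin(\pi j/q)/\sin(\pi/q)$. For $0<j<q$, equality holds only for consecutive roots. Thus $|z_i|$ has the same value $z_*>0$ at all good positions, and different phases give different values of $z_i$. If the window at $i$ contains $r_i$ ones, stability gives a constant $\beta$ such that
\[
 |z_i|^2\le z_*^2+\beta(r_i-r)-c\,\mathbf 1\{i\text{ is not good}\}.
\]
Since $\langle r_i\rangle=r$, we conclude that
\begin{equation}\label{eq:second}
 \Re\langle z_{i+j}\bar z_i\rangle=\langle|z_i|^2\rangle-\tfrac12\langle|z_{i+j}-z_i|^2\rangle\le z_*^2-c\,e(j).
\end{equation}

\subsection{Comparison at each scale}

For $x=2\cos k+i\eta$, let $\gamma_w(\eta)$ be the limit of $\log|\det(x-A_\theta-UV)|$ per vertex along powers of $w$. Equivalently, $L\gamma_w$ is the logarithm of the spectral radius of the transfer matrix of one period.

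\begin{lemma}\label{lem:scales}
There are $K,\eta_0>0$, depending only on $q$, such that for small $U$,
\[
 \gamma_w(\eta)-\gamma_b(\eta)\le
 \begin{cases}
 CU\varepsilon&(0<\eta\le KU),\\
 -cU^2\varepsilon/\eta&(KU\le\eta\le\eta_0),\\
 CU^2\varepsilon/\eta^2&(\eta\ge\eta_0).
 \end{cases}
\]
Moreover, $\mu$ lies in a spectral gap of $b$, with a fraction $n$ of the spectrum above it.
\end{lemma}

\begin{proof}
The resolvent $G$ of the infinite path has entries $G_{jl}=\zeta^{|j-l|}/(\zeta^{-1}-\zeta)$, where $\zeta+\zeta^{-1}=x$ and $|\zeta|=e^{-\alpha}<1$. For $\eta>U$,
\begin{equation}\label{eq:series}
 \gamma_w=\alpha-\Re\sum_{m\ge2}\frac{U^m}m\sum_{j_2,\dots,j_m}
 G_{0j_2}G_{j_2j_3}\cdots G_{j_m0}\,\langle V_iV_{i+j_2}\cdots V_{i+j_m}\rangle.
\end{equation}
The term $m=1$ is absent because $\langle V_i\rangle=0$. For $\eta\ge\eta_0$, the sum $\sum_j(1+|j|)|G_{0j}|$ is at most $C/\eta$, with $C$ depending on $\eta_0$. Hence \eqref{eq:e} and \eqref{eq:corr} give the third estimate.

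For small $\eta$, we have $\alpha\asymp\eta$, $\arg\zeta=-k+O(\eta^2)$, and $(\zeta^{-1}-\zeta)^2=-4\sin^2k+O(\eta)$. Put
\[
 \mathcal D=\alpha\sum_je^{-2\alpha|j|}e(j)\ge c\varepsilon.
\]
Averaging $e(j)\le e(l)+e(l+j)$ over $0\le l\le1/\alpha$ gives $e(j)\le C\mathcal D$ for $|j|\le1/\alpha$. By subadditivity,
\begin{equation}\label{eq:eD}
 e(j)\le C(1+\alpha|j|)\mathcal D\qquad(j\in\mathbb Z).
\end{equation}
The term $m=2$ in \eqref{eq:series} can be written as
\[
 \frac{U^2}{8\sin^2k}\sum_je^{-2\alpha|j|}\Re\langle z_{i+j}\bar z_i\rangle
 +U^2\sum_jE_j\langle V_iV_{i+j}\rangle,
\]
where the $E_j$ do not depend on $w$ and $|E_j|\le C\eta e^{-\alpha|j|}$. To see this, insert the above approximations and note that averaging over two windows changes $e^{-2\alpha|j|}$ by a factor $1+O(\eta)$. By \eqref{eq:corr}--\eqref{eq:eD}, this term contributes at most $(-c/\eta+C)U^2\mathcal D$ to $\gamma_w-\gamma_b$.

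A term with $m\ge3$ involves $m-1$ free summations, each costing $C/\eta$. By subadditivity and \eqref{eq:eD}, it contributes at most $(CU)^m\eta^{1-m}\mathcal D$. For $U/\eta$ small, we obtain
\[
 \gamma_w-\gamma_b\le\bigl(-c+C\eta+CU/\eta\bigr)U^2\mathcal D/\eta.
\]
Choosing $\eta_0$ small and $K$ large proves the second estimate.

Now let $0\le\eta\le KU$. In the basis $(e^{\pm ik},1)^{\mathsf T}$, the transfer matrix at vertex $l$ is
\[
 \left(I+\frac{i\eta-UV_l}{2i\sin k}\mat{1}{1}{-1}{-1}\right)\mat{e^{ik}}{0}{0}{e^{-ik}}.
\]
The product over any $q$ consecutive vertices is $\pm(I+O(U))$. Over a good window, where the $V_l$ sum to zero, the product is
\[
 T=\pm\bigl(I+H+O(U^2)\bigr),\qquad
 H=\frac1{2\sin k}\mat{q\eta}{Uy}{U\bar y}{-q\eta},\qquad|y|=qz_*.
\]
The matrix $H$ is Hermitian and traceless, with norm at least $cU$. Thus the eigenvectors of $T$ are within $O(U)$ of an orthonormal basis. Its spectral radius is $e^{q\gamma_b}\ge1$, so
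\[
 \|T^j\|\le(1+CU)e^{jq\gamma_b}\qquad(j\ge1).
\]
Cut $w$ into windows of length $q$. For some choice of the offset, at most $e(q)L/q\le C\varepsilon L$ windows per period fail to be good with the same phase as their predecessor. Multiplying the norm bounds over the resulting stretches proves the first estimate.

At $\eta=0$, the spectral radius of $T$ exceeds one, so $\mu$ lies in a gap of $b$. The fraction of the spectrum above a gap is a multiple of $1/q$. Here it equals $n+O(U)$, and hence equals $n$ for small $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
After changing, adding or deleting $o(L)$ letters, we may assume that $q\mid L$ and that the density is exactly $\rho$. We have $S_m(w)\le\mu m+\tr(M(w)-\mu)_+$. By Lemma~\ref{lem:scales}, equality holds up to $o(L)$ for $b$ when $m/L\to n$. The matrices of $w$ and $b$ have equal traces. The identity $|\lambda|=\frac2\pi\int_0^\infty\log|1+i\lambda/\eta|\,d\eta$ therefore gives
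\[
 \frac{S_m(w)-S_m(b)}L\le\frac1\pi\int_0^\infty(\gamma_w-\gamma_b)\,d\eta+o(1)
 \le-\bigl(c\log(1/U)-C\bigr)U^2\varepsilon+o(1),
\]
where $b$ is repeated to length $L$. For small $U$, the factor in parentheses is positive. Thus $b$ is optimal, and every optimal sequence has $\varepsilon\to0$. By \eqref{eq:e} and \eqref{eq:corr}, such a sequence has the same local limit as $b$.
\end{proof}

\section{Special cases and examples}

\subsection{The width of the nonsegregated region}

For large $U$, equality in \eqref{eq:boundary} holds at $k\sim(3\pi/U)^{1/3}$. Thus, for $n>\rho$, segregation begins at
\[
 \frac{n-\rho}{1-\rho}\sim\Bigl(\frac3{\pi^2U}\Bigr)^{1/3}.
\]
For each fixed $U\ge20$, balanced words of density strictly between $0$ and $1$ therefore occur in a two-dimensional region around the diagonal $n=\rho$.

\subsection{Period five}

Take $\rho=2/5$, so that $r=2$ is stable. For $n=2/5$, the word \eqref{eq:peierls} has period $10010$. It is the ground state both for small $U$ and for all $U\ge4$. For $n=1/5$, the ground state at small $U$ has period $11000$, which is not balanced. At $U\ge20$, the same densities give the segregated state. Indeed, the symmetric form of \eqref{eq:boundary} has $k=\pi(1-n/\rho)=\pi/2$, and its left side equals $1$.

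\section{Concluding remarks and open problems}

The bound $U\ge4$ enters through the separation of the two bands. The stronger bound $U\ge20$ is used only in Section~5, where each run is decoupled from its neighbors and some of the boundary energy is lost. The conjecture in \cite{Gru} remains open at intermediate coupling, and at weak coupling outside the range of Theorem~\ref{thm:weak}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every $U\ge4$?
\end{problem}

\begin{problem}
Determine the smallest $U_*$ such that $\nu_\rho$ is the ground state for $(\rho,\rho)$ at every density whenever $U>U_*$.
\end{problem}

\begin{problem}
Can $U_q$ in Theorem~\ref{thm:weak} be chosen independently of $q$ when both densities stay near $1/2$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{DZ} A. De Luca and L. Q. Zamboni, On the extremal values of the cyclic continuants of Motzkin and Straus, arXiv:2108.11313.
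\bibitem{Wang} S. Wang, Independent sets and balanced cycle-linkings in 2-connected graphs, arXiv:2609.15637.
\bibitem{FK} L. M. Falicov and J. C. Kimball, Simple model for semiconductor-metal transitions: SmB$_6$ and transition-metal oxides, \emph{Phys. Rev. Lett.} 22 (1969), 997--999.
\bibitem{KL} T. Kennedy and E. H. Lieb, An itinerant electron model with crystalline or magnetic long range order, \emph{Physica A} 138 (1986), 320--358.
\bibitem{FF} J. K. Freericks and L. M. Falicov, Two-state one-dimensional spinless Fermi gas, \emph{Phys. Rev. B} 41 (1990), 2163--2172.
\bibitem{Lem} P. Lemberger, Segregation in the Falicov--Kimball model, \emph{J. Phys. A} 25 (1992), 715--733.
\bibitem{GU} C. Gruber and D. Ueltschi, The Falicov--Kimball model, arXiv:math-ph/0502041.
\bibitem{FLU} J. K. Freericks, E. H. Lieb and D. Ueltschi, Segregation in the Falicov--Kimball model, \emph{Comm. Math. Phys.} 227 (2002), 243--279.
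\bibitem{GUJ} C. Gruber, D. Ueltschi and J. J\k{e}drzejewski, Molecule formation and the Farey tree in the one-dimensional Falicov--Kimball model, \emph{J. Stat. Phys.} 76 (1994), 125--157.
\bibitem{GJL} Z. Gajek, J. J\k{e}drzejewski and R. Lema\'nski, Canonical phase diagrams of the 1-D Falicov--Kimball model at $T=0$, arXiv:cond-mat/9507122.
\bibitem{FGM} J. K. Freericks, C. Gruber and N. Macris, Phase separation in the binary-alloy problem: the one-dimensional spinless Falicov--Kimball model, \emph{Phys. Rev. B} 53 (1996), 16189--16196.
\bibitem{MHY} C. Micheletti, A. B. Harris and J. M. Yeomans, A complete devil's staircase in the Falicov--Kimball model, arXiv:cond-mat/9612137.
\bibitem{Gru} C. Gruber, Falicov--Kimball models: a partial review of the ground states problem, arXiv:cond-mat/9811299.
\bibitem{Cou} C. A. Coulson, On the calculation of the energy in unsaturated hydrocarbon molecules, \emph{Proc. Cambridge Philos. Soc.} 36 (1940), 201--203.
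\bibitem{KS} L. Keen and C. Series, Pleating coordinates for the Maskit embedding of the Teichm\"uller space of punctured tori, \emph{Topology} 32 (1993), 719--749.
\bibitem{Bow} B. H. Bowditch, Markoff triples and quasifuchsian groups, \emph{Proc. London Math. Soc.} 77 (1998), 697--736.
\bibitem{BLRS} J. Berstel, A. Lauve, C. Reutenauer and F. V. Saliola, \emph{Combinatorics on Words: Christoffel Words and Repetitions in Words}, American Mathematical Society, 2008.
\bibitem{Don} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\end{thebibliography}

\end{document}
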